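\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\def\Co{\mathbb{C}}
\def\Na{\mathbb{N}}
\def\Rr{\mathbb{R}}
\def\sphere{\mathbb{S}}
\def\Pol{{\rm Pol}}
\def\Sq{\Sigma_q^{2n}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par}

\begin{document}

\title{Quantum even spheres $\Sigma^{2n}_q$\\ from one operator inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bonechi, Ciccoli and Tarlini proved that their quantum sphere $\Sq$ has two
irreducible representations, and that its $C^*$--algebra is the minimal
unitization of the compact operators. We give a short proof of this theorem.
One operator inequality produces a vacuum vector, and normal ordering shows
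that the vacuum determines the representation. The argument decomposes every
bounded representation, irreducible or not. We also recover the symplectic
foliation of the classical limit and the non trivial projector.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 46L85, 58B32, 53D17, 81R50

\section{Introduction}

Among the quantum two-spheres found by Podle\'s \cite{Podles}, the
{\it standard} one has the simplest topology. Its classical limit is a Poisson
sphere with two leaves, a point and a plane \cite{Sh}. Correspondingly it has
two irreducible representations, and its $C^*$--algebra is
$\tilde K=K+\Co 1$, where $K$ denotes the compact operators on a separable
infinite dimensional Hilbert space.

Bonechi, Ciccoli and Tarlini found a four-sphere of the same type in
\cite{BCT1}. In \cite{BCT} they used repeated double suspension to obtain a
sphere $\Sq$ in each even dimension. Their main theorem
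\cite[Proposition 5 and Corollary 6]{BCT} is the following. {\it For $n\geq1$
and $0<q<1$, the bounded irreducible representations of $\Pol(\Sq)$ are, up to
unitary equivalence, a character $\epsilon$ and a representation $\sigma_n$ on
$\ell^2(\Na)^{\otimes n}$. The universal $C^*$--algebra $C(\Sq)$ is $\tilde K$,
so that there is an exact sequence}
$$
0\rightarrow K\rightarrow C(\Sq)\rightarrow\Co\rightarrow 0\;.
$$

The proof in \cite{BCT}, the only one we know for general $n$, has two stages.
The first follows Hajac, Matthes and Szyma\'nski \cite{HMS}. After a discussion
of cases, estimates on approximate eigenvectors show that the non zero spectrum
of the real generator $t$ is a geometric progression. A description of this kind
is also the usual starting point for related algebras, see for instance
\cite[Lemma 2.2.11]{Vak}. In the second stage a basis is built on the top
eigenvector, its normalization and the action of the generators are computed,
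and the result is matched with $\sigma_n$.

In this paper both computations are avoided. The first stage is replaced by the
inequality
$$
t\,(1-t)\,(q^2\|t\|-t)\geq 0\;,
$$
which follows in one line from two of the relations. It shows at once that
either $t=0$, or $\|t\|=1$ and $1$ is an eigenvalue. For the second stage it is
enough to know that the generators can be normally ordered; the coefficients
that arise are never needed. The same two facts prove that $\sigma_n$ is
irreducible, so that no property of it has to be checked apart from the
relations.

The second idea is classical. That normal ordering makes a representation with a
cyclic vacuum unique is basic to the work of J\o rgensen, Schmitt and Werner on
Wick algebras \cite{JSW}, which includes the twisted commutation relations of
Pusz and Woronowicz \cite{PW}. Vacuum vectors play the same role for quantum
matrix balls \cite{SSV}. What we add is the inequality above, and the remark
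that together with this principle it gives the whole theorem. The algebra, the
suspension formulas and the projector are those of \cite{BCT}, but no result of
that paper is assumed.

In Section 2 we read the classical foliation off the suspension map, with no
Pfaffian to compute. Section 3 contains the complete proof of the main theorem
and is independent of the other two sections. In Section 4 we add a compact
verification of the projector and of its charge.

\section{The Poisson spheres and their leaves.}

For $(a,t)\in\Co^n\times\Rr$ put $s_i=t^2+\sum_{\ell<i}|a_\ell|^2$. The sphere
$\sphere^{2n}$ has equation $s_{n+1}=t$. Let $P_N$ be its point $t=0$ and let
$U_n=\sphere^{2n}\setminus\{P_N\}\simeq\Rr^{2n}$. The brackets of \cite{BCT} are
\begin{equation}\label{brackets}
\begin{array}{ll}
\{a_i,t\}=-2a_it\;, & \{a_i,a_j\}=a_ia_j\quad(i<j)\;,\\[3pt]
\{a_i,a_i^*\}=2(s_i-|a_i|^2)\;,\quad & \{a_i,a_j^*\}=-3a_ia_j^*\quad(i\neq j)\;,
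\end{array}
\end{equation}
with the convention $\{f^*,g^*\}=-\{f,g\}^*$; the real bracket is thus
$\sqrt{-1}\,\{\,,\}$. For $n=1$ this is the standard Poisson two-sphere
\cite{Sh}, whose coordinates we call $(\alpha,\tau)$. The coordinate
$z=\alpha/\tau$ satisfies $\{z,z^*\}=2(1+|z|^2)$, so $U_1$ is symplectic. Define
the suspension map $\Psi$ on $\sphere^{2n}\times\sphere^2$ by
\begin{equation}\label{suspension}
a_i'=a_i\tau\quad(i\leq n)\;,\qquad a'_{n+1}=t^{1/2}\alpha\;,\qquad t'=t\tau\;.
\end{equation}

\begin{proposition}
The brackets (\ref{brackets}) define a Poisson structure on $\sphere^{2n}$ with
leaves $P_N$ and $U_n$. The map $\Psi$ collapses $\sphere^{2n}\vee\sphere^2$ to
$P_N$ and restricts to a Poisson diffeomorphism $U_n\times U_1\to U_{n+1}$.
\end{proposition}

\noindent{\it Proof.} We pass from $n$ to $n+1$. Since $s'_{n+1}=t\tau^2$ and
$s'_{n+2}=t(\tau^2+|\alpha|^2)=t'$, the map $\Psi$ takes values in
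$\sphere^{2n+2}$. It sends $\{t\tau=0\}$ to $P_N$. On $U_{n+1}$ it has a smooth
inverse: first $\tau=s'_{n+1}/t'>0$, and then (\ref{suspension}) gives $t$,
$a_i$ and $\alpha$.

Transport the product symplectic structure to $U_{n+1}$. The brackets
(\ref{brackets}) are homogeneous quadratic, so they are inherited by
$a'_1,\ldots,a'_n,t'$. For $i\leq n$, using $\{a_i,t^{1/2}\}=-a_it^{1/2}$, we get
$$
\begin{array}{ll}
\{a'_i,a'_{n+1}\}=(-1+2)\,a'_ia'_{n+1}\;,\quad &
\{a'_{n+1},t'\}=-2a'_{n+1}t'\;,\\[3pt]
\{a'_i,a'^{\,*}_{n+1}\}=(-1-2)\,a'_ia'^{\,*}_{n+1}\;, &
\{a'_{n+1},a'^{\,*}_{n+1}\}=2t(\tau^2-|\alpha|^2)\;.
\end{array}
$$
These are the remaining formulas (\ref{brackets}). The polynomial bivector
(\ref{brackets}) is therefore tangent to $U_{n+1}$ and symplectic there. By
continuity it is a Poisson bivector on the whole sphere, and it vanishes at
$P_N$. \fidi

\section{Representations of the quantum spheres.}

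Fix $n\geq1$ and $0<q<1$. The unital $*$--algebra $\Pol(\Sq)$ has generators
$a_1,\ldots,a_n$ and $t=t^*$. Writing now
$s_i=t^2+q^2\sum_{\ell<i}a_\ell^*a_\ell$, its relations are
\begin{align}
a_i\,t&=q^2\,t\,a_i\;,\label{R1}\\
a_i\,a_j&=q^{-1}a_j\,a_i\qquad(i<j)\;,\label{R2}\\
a_i\,a_j^*&=q^3a_j^*\,a_i\qquad\ \ (i\neq j)\;,\label{R3}\\
a_i\,a_i^*&=q^2a_i^*\,a_i+(1-q^2)s_i\;,\label{R4}\\
t-t^2&=q^2\textstyle\sum_{i=1}^n a_i^*\,a_i\;.\label{R5}
\end{align}
The case $i>j$ of (\ref{R3}) is the adjoint of the case $i<j$, and (\ref{R5})
says that $s_{n+1}=t$. A {\it representation} is a unital $*$--representation by
bounded operators on a Hilbert space; we omit its name when no confusion can
arise. The character $\epsilon$ is given by $\epsilon(a_i)=\epsilon(t)=0$.

On $\ell^2(\Na)$, with basis $|0\rangle,|1\rangle,\ldots$, consider the compact
operators $\tau|m\rangle=q^{2m}|m\rangle$ and
$\alpha|m\rangle=q^{m-1}(1-q^{2m})^{1/2}|m-1\rangle$. They satisfy
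\begin{equation}\label{podles}
\alpha\tau=q^2\tau\alpha\;,\qquad
\alpha\alpha^*=q^2\alpha^*\alpha+(1-q^2)\tau^2\;,\qquad
\tau^2+q^2\alpha^*\alpha=\tau\;.
\end{equation}

\begin{lemma}\label{existence}
A representation on $\ell^2(\Na)^{\otimes n}$ is defined by
$$
\sigma_n(a_i)=(\tau^{1/2})^{\otimes(i-1)}\otimes\alpha\otimes\tau^{\otimes(n-i)}\;,
\qquad \sigma_n(t)=\tau^{\otimes n}\;.
$$
\end{lemma}

\noindent{\it Proof.} For $n=1$ this is (\ref{podles}). The operators for $n+1$
are obtained from those for $n$ by
$$
a'_i=a_i\otimes\tau\quad(i\leq n)\;,\qquad
a'_{n+1}=t^{1/2}\otimes\alpha\;,\qquad t'=t\otimes\tau\;.
$$
Relations (\ref{R1})--(\ref{R4}) with indices at most $n$ persist, being
homogeneous. Since $s'_{n+1}=t\otimes\tau^2$, the three identities
(\ref{podles}) give (\ref{R1}) and (\ref{R4}) for the index $n+1$, and
(\ref{R5}). Finally $a_it^{1/2}=q\,t^{1/2}a_i$, while
$\tau\alpha=q^{-2}\alpha\tau$ and $\tau\alpha^*=q^2\alpha^*\tau$. This gives the
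factors $q^{-1}$ and $q^3$ in (\ref{R2}) and (\ref{R3}) for $j=n+1$. \fidi

\medskip
We call {\it vacuum} a unit vector $\psi$ such that $t\psi=\psi$ and $a_i\psi=0$
for all $i$. The vacua of $\sigma_n$ are the unit multiples of
$\Omega=|0\rangle^{\otimes n}$. The theorem rests on the next two lemmas.

\begin{lemma}\label{vacuum}
Every representation in which $t\neq0$ has a vacuum.
\end{lemma}

\noindent{\it Proof.} By (\ref{R5}) we have $t-t^2\geq0$. Hence
$Sp(t)\subset[0,1]$, and $r=\|t\|>0$ belongs to $Sp(t)$. By (\ref{R5}) and
(\ref{R1}),
\begin{equation}\label{key}
t\,(1-t)\,(q^2r-t)=q^4\sum_{i=1}^n a_i^*\,(r-t)\,a_i\;\geq\;0\;.
\end{equation}
The function $\lambda(1-\lambda)(q^2r-\lambda)$ is negative for
$q^2r<\lambda<1$, so this interval contains no point of $Sp(t)$. As $r>q^2r$, it
follows that $r=1$ and that $1$ is isolated in $Sp(t)$. Thus $t\psi=\psi$ for
some unit vector $\psi$, and (\ref{R5}) gives $\sum_i\|a_i\psi\|^2=0$. \fidi

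\begin{lemma}\label{wick}
For $x\in\Pol(\Sq)$, the number $\langle\psi,\varphi(x)\psi\rangle$ is the same
for all representations $\varphi$ and all vacua $\psi$ of $\varphi$.
\end{lemma}

\noindent{\it Proof.} By (\ref{R1}) and its adjoint, powers of $t$ can be moved
to the right end of any monomial, at the cost of a scalar. By (\ref{R3}) and
(\ref{R4}), a factor $a_ia_j^*$ can be replaced by a combination of $t^2$ and of
terms $a_\ell^*a_m$. Each replacement lowers the number of pairs of letters in
which some $a$ stands to the left of some $a^*$. Therefore $\Pol(\Sq)$ is
spanned by the elements $u^*v\,t^k$, with $u$ and $v$ words in
$a_1,\ldots,a_n$. For these,
$\langle\psi,u^*v\,t^k\psi\rangle=\langle u\psi,v\psi\rangle$ equals $1$ if both
words are empty and $0$ otherwise. \fidi

\medskip
We can now classify the representations.

\begin{proposition}\label{classification}
The representation $\sigma_n$ is irreducible, and every representation of
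$\Pol(\Sq)$ is unitarily equivalent to a direct sum of copies of $\sigma_n$ and
$\epsilon$. In particular these two are the only irreducible ones.
\end{proposition}

\noindent{\it Proof.} Since $\sigma_n(t)$ is injective, Lemma \ref{vacuum} shows
that every non zero closed invariant subspace for $\sigma_n$ contains $\Omega$.
A subspace and its orthogonal complement cannot both do so. Hence $\sigma_n$ is
irreducible and $\Omega$ is cyclic.

Let $\varphi$ have a vacuum $\psi$. By Lemma \ref{wick} applied to $x^*x$, the
map $\sigma_n(x)\Omega\mapsto\varphi(x)\psi$ is well defined and isometric, so
$\varphi$ contains a copy of $\sigma_n$. In an arbitrary representation take a
maximal orthogonal family of such copies. Its orthogonal complement is invariant
and has no vacuum. There $t=0$ by Lemma \ref{vacuum}, and then $a_i=0$ by
(\ref{R5}). \fidi

\begin{corollary}\label{cstar}
The universal $C^*$--algebra $C(\Sq)$ exists, and $\sigma_n$ extends to an
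isomorphism of it onto $\tilde K$.
\end{corollary}

\noindent{\it Proof.} The generators act by compact operators, so
$\sigma_n(x)\in\epsilon(x)1+K$ and hence $|\epsilon(x)|\leq\|\sigma_n(x)\|$. By
Proposition \ref{classification},
$\sup_\varphi\|\varphi(x)\|=\|\sigma_n(x)\|$. Thus $C(\Sq)$ is the norm closure
of the image of $\sigma_n$, a unital subalgebra of $\tilde K$. It contains the
norm limit $p=|\Omega\rangle\langle\Omega|$ of the powers $\sigma_n(t)^k$, and
with it all the operators $|\sigma_n(x)\Omega\rangle\langle\sigma_n(y)\Omega|$.
Since $\Omega$ is cyclic, these span a dense subspace of $K$. \fidi

\begin{remark}{\rm
Relation (\ref{R2}) was not used in Lemmas \ref{vacuum} and \ref{wick}, nor in
the proof of Proposition \ref{classification}. It therefore holds automatically
for bounded operators that satisfy the other relations. The same phenomenon is
known for the twisted commutation relations \cite{JSW}.\fidi}
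\end{remark}

\section{The projector and its charge.}

The projector below, and the induction that checks it, come from \cite{BCT}. Our
only change is to separate its constant and linear parts, which makes the
auxiliary quantum plane and its automorphism unnecessary. Define selfadjoint
matrices of size $2^k$, for $0\leq k\leq n$, by $D_0=\Gamma_0=1$, $L_0=-t$ and
$$
D_k=\begin{pmatrix}D&0\\0&qD\end{pmatrix},\quad
\Gamma_k=\begin{pmatrix}\Gamma&0\\0&-\Gamma\end{pmatrix},\quad
L_k=\begin{pmatrix}L&qDa_k^*\\ qDa_k&-q^2L\end{pmatrix},
$$
where $D,\Gamma,L$ stand for $D_{k-1},\Gamma_{k-1},L_{k-1}$.

\begin{proposition}\label{projector}
The matrix $G_{2n}=\frac12(1+\Gamma_n)+L_n$ is a projector, and its matrix trace
is $\Tr\,G_{2n}=2^{n-1}-(1-q^2)^n\,t$.
\end{proposition}

\noindent{\it Proof.} We show by induction on $k$ that, for $k<\ell\leq n$,
$$
L_kD_ka_\ell^*=q^2D_ka_\ell^*L_k\;,
$$
and that
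$$
L_k^2=D_k^2\,s_{k+1}\;,\qquad \Gamma_kL_k+L_k\Gamma_k=-2D_k^2\,t\;.
$$
For $k=0$ only the adjoint of (\ref{R1}) is needed. For $k\geq1$, the diagonal
blocks of the first identity are the inductive hypothesis. Its other two blocks
reduce to $a_k^*a_\ell^*=q\,a_\ell^*a_k^*$ and $a_ka_\ell^*=q^3a_\ell^*a_k$,
which hold by (\ref{R2}) and (\ref{R3}). The off-diagonal blocks of $L_k^2$ are
$q(LDa_k^*-q^2Da_k^*L)=0$ and its adjoint. Its diagonal blocks are, using
(\ref{R4}),
$$
D^2(s_k+q^2a_k^*a_k)=D^2s_{k+1}\;,\qquad
q^2D^2(a_ka_k^*+q^2s_k)=q^2D^2s_{k+1}\;.
$$
The third identity follows from the inductive hypothesis and $\Gamma D=D\Gamma$.

Now (\ref{R5}) gives
$(2G_{2n}-1)^2=(\Gamma_n+2L_n)^2=1+4D_n^2(s_{n+1}-t)=1$. The trace follows from
$\Tr\,\Gamma_n=0$ and $\Tr\,L_k=(1-q^2)\Tr\,L_{k-1}$. \fidi

\medskip
We recall two standard facts, see \cite{Co}. The group $K_0(\tilde K)$ is free
on $[1]$ and $[p]$, where $p$ is a projector of rank one. If $G$ is a projector
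over $\tilde K$ with scalar part $\epsilon(G)$, and $G-\epsilon(G)$ is of trace
class, then the two coordinates of $[G]$ are its {\it rank} $\Tr\,\epsilon(G)$
and its {\it charge} $\tr(G-\epsilon(G))$.

\begin{corollary}
The projector $G_{2n}$ has rank $2^{n-1}$ and charge $-1$. Hence $[1]$ and
$[G_{2n}]$ form a basis of $K_0(C(\Sq))$, and they are independent in
$K_0(\Pol(\Sq))$.
\end{corollary}

\noindent{\it Proof.} The operators $\sigma_n(a_i)$ and $\sigma_n(t)$ are of
trace class, and $\tr\,\sigma_n(t)=(1-q^2)^{-n}$. Proposition \ref{projector}
then gives $[G_{2n}]=2^{n-1}[1]-[p]$. \fidi

\end{document}
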